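\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{Tintro}{Theorem~\ref{Tmain}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\HO}{\mathrm{HO}}
\newcommand{\HR}{\mathrm{HR}^{\ast}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}_{\mathrm{hOct}}}
\newcommand{\B}{B_{\mathrm{hOct}}}
\newcommand{\ab}{\mathrm{ab},\sigma}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title[Hyperoctahedral homology and representation homology]
{Hyperoctahedral homology and representation homology: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short proof of a theorem of Berest, Ramadoss and
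Wood: in characteristic $0$, the trace map from the hyperoctahedral homology
of a simplicial involutive algebra to its one-dimensional involutive
representation homology is an isomorphism of graded commutative algebras.
The proof rests on one explicit contracting homotopy, which averages over all
ways of numbering the letters in a tuple of words. It uses neither operads
nor group homology.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the main theorem of \cite{BRW}. It compares two
homology theories of \emph{involutive algebras}, that is, of unital
associative $k$-algebras with a linear anti-automorphism $a\mapsto\bar a$
whose square is the identity. The theorem extends an earlier result of Berest
and Ramadoss \cite{BR23} on symmetric homology. Our goal is to derive it
directly from the definitions.

The first theory comes from the crossed simplicial groups of Fiedorowicz and
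Loday \cite{FL}. Adjoining the groups of signed permutations to the simplicial
category gives the \emph{hyperoctahedral category} $\Delta H$. The tensor
powers of an involutive algebra $A$ form a covariant functor $\B A$ on
$\Delta H$, and the \emph{hyperoctahedral homology} of $A$ is
$$
\HO_\bullet(A)\,:=\,\Tor^{\Delta H}_\bullet(k,\,\B A)\,.
$$
It was introduced by Fiedorowicz \cite{F} and developed by Graves
\cite{G21,G22}, who equipped it with a graded commutative product.

The second theory is the \emph{one-dimensional involutive representation
homology} $\HR_\bullet(A,k)$ of \cite{BRW}. It is the nonabelian derived
functor of $A\mapsto A_{\ab}$, the largest commutative quotient of $A$ with
trivial involution. The two theories are related by a trace map
\begin{equation}\label{trace}
\Tr(A)_\bullet:\ \HO_\bullet(A)\,\to\,\HR_\bullet(A,k)\,,
\end{equation}
which we recall in Section~\ref{Strace}. The result of \cite{BRW} that we
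reprove is the following.

\begin{Tintro}
If $A$ is a simplicial involutive algebra over a field $k$ of characteristic
$0$, then \eqref{trace} is an isomorphism of graded commutative $k$-algebras.
\end{Tintro}

As in \cite{BR23,BRW}, a simplicial resolution reduces the theorem to the case
of a free algebra, and the difficulty lies there. In \cite{BRW}, this case is
settled by results of Graves \cite[Section~7]{G21}, which build on work of Ault
\cite{Au1}. One identifies the hyperoctahedral homology of a free algebra with
the homology of a space made from nerves of undercategories, replaces this
space by a union of Borel constructions, and arrives at the homology of the
hyperoctahedral groups. The computation of $\HO_0$ and the $E_\infty$-structure
of \cite{G22} then give the answer in degree $0$ and the multiplicativity of
\eqref{trace}.

We replace these steps by one formula. For a free algebra, the standard
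complex computing $\HO_\bullet$ has a basis of symbols $(w;f_1,\ldots,f_p)$,
where $w$ is a tuple of words and the $f_i$ are composable morphisms. If $w$
has $n$ letters, each of the $n!$ ways $\nu$ of numbering them gives a list
$y_\nu$ of generators and a morphism $g_\nu$ that assembles $w$ from this list.
We check that
$$
h(w;f_1,\ldots,f_p)\,=\,\frac{1}{n!}\,\sum_\nu\,(y_\nu;\,g_\nu,f_1,\ldots,f_p)
$$
contracts the complex onto the polynomial algebra. This treats all degrees at
once, including degree $0$. Multiplicativity holds on the level of chains,
since the product concatenates tensors and the trace multiplies their factors.

The note is arranged in two further sections. Section~\ref{Srep} recalls
representation homology and lists the textbook facts that we use.
Section~\ref{Smain} describes the standard complex, its product and the trace
map, and then proves the key Proposition~\ref{Pfree} and
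Theorem~\ref{Tmain}. From \cite{BRW,G21,G22} we take only definitions.

\subsection*{Historical remark}
Besides \cite{BRW}, the closest earlier work is \cite{BR26}, on symmetric
homology over an arbitrary ring. There the standard complex of a tensor algebra
is expressed through undercategories and compared with a free algebra over the
Barratt--Eccles operad, by means of a map of operadic bimodules; its homology
is then that of the symmetric groups. In \cite{ACGMP}, $\infty$-categorical
methods identify topological symmetric homology with the free $E_\infty$-ring
on an $E_1$-ring. Both papers give integral information that our argument does
not. Our point is that in characteristic $0$ the intermediate
$E_\infty$-algebra can be omitted.

The idea of factoring a tuple of words into its letters is not new: see
\cite[Lemma~3.4]{Au2}, \cite[Section~3]{G22} and \cite[Section~2]{BR26}. The
formula for $h$ combines it with Maschke's averaging and with the usual extra
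degeneracy of a bar construction.

\section{Representation homology of involutive algebras}\label{Srep}

Except in the final remarks, $k$ is a field of characteristic $0$.

\subsection{The one-dimensional representation functor}
For an involutive algebra $A$, let $A_{\ab}$ be its quotient by the two-sided
ideal generated by all elements $ab-ba$ and $a-\bar a$. The \emph{free}
involutive algebra $F$ on a set $X$ has as a basis the words in the letters $y$
and $\bar y$, $y\in X$. Its involution reverses a word and exchanges each $y$
with $\bar y$. Thus $F_{\ab}$ is the polynomial algebra $k[X]$.

\subsection{The derived functor}
For a simplicial involutive algebra $A$, one sets
$$
\HR_\bullet(A,k)\,:=\,\pi_\bullet(R_{\ab})\,,
$$
where $R\to A$ is a cofibrant resolution in Quillen's model structure (weak
equivalences and fibrations are those of the underlying simplicial sets). Here
and below, the homotopy groups of a simplicial algebra are multiplied using the
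shuffle map. We will need three standard facts.

\begin{enumerate}
\item[(a)] A cofibrant simplicial involutive algebra is a retract of one that
is free in each degree \cite[II.4]{Q}.
\item[(b)] The homotopy groups of the diagonal of a bisimplicial vector space
are naturally isomorphic to the homology of its total complex (the
Eilenberg--Zilber theorem \cite[Theorem~8.5.1]{W}). Hence a map that is a weak
equivalence on every row, or on every column, is a weak equivalence on
diagonals.
\item[(c)] Degreewise tensor powers preserve weak equivalences of simplicial
vector spaces (by (b) and the K\"unneth formula).
\end{enumerate}

\section{Main results}\label{Smain}

\subsection{The hyperoctahedral bar construction}
We use the description of $\Delta H$ by words (see \cite[Section~1]{G21} and
\cite[Section~5.1]{BRW}), writing $n$ for the object usually called $[n-1]$.
Let $\Delta H_+$ be the category with objects $0,1,2,\ldots$, in which a
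morphism $f:n\to m$ is an $m$-tuple of possibly empty words in
$x_1,\bar x_1,\ldots,x_n,\bar x_n$ such that each index $1,\ldots,n$ occurs
exactly once in the tuple. The composite $f\circ g$ is obtained by substituting
the $i$-th word of $g$ for $x_i$ in $f$, and its image under the involution for
$\bar x_i$. The category $\Delta H$ is the full subcategory on the objects
$n\geq1$.

For an involutive algebra $A$, the same substitution defines linear maps
$f:A^{\otimes n}\to A^{\otimes m}$, where $A^{\otimes0}=k$. For example,
$f=(x_3\bar x_1,\,1,\,x_2)$ sends $a_1\otimes a_2\otimes a_3$ to
$a_3\bar a_1\otimes1\otimes a_2$. We get a functor $n\mapsto A^{\otimes n}$ on
$\Delta H_+$, whose restriction to $\Delta H$ is $\B A$.

The \emph{standard complex} of this functor is the simplicial vector space
$$
C_p(A)\,:=\,\bigoplus_{n_0\xrightarrow{f_1}n_1\to\,\cdots\,\xrightarrow{f_p}n_p}
A^{\otimes n_0}\,,\qquad p\geq0\,,
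$$
where the sum is over chains of morphisms in $\Delta H_+$. We write
$(a;f_1,\ldots,f_p)$ for the element $a\in A^{\otimes n_0}$ of the indicated
summand. Degeneracies insert identity morphisms, and the faces are
$$
d_i(a;f_1,\ldots,f_p)\,=\,
\begin{cases}
(f_1(a);f_2,\ldots,f_p) & \text{if } i=0\,,\\
(a;f_1,\ldots,f_{i+1}\circ f_i,\ldots,f_p) & \text{if } 0<i<p\,,\\
(a;f_1,\ldots,f_{p-1}) & \text{if } i=p\,.
\end{cases}
$$
The summands indexed by chains in $\Delta H$ form a simplicial subspace
$C'(A)\subset C(A)$. It is the tensor product of $\B A$ with the standard
projective resolution of $k$ (see \cite[Appendix~II]{GZ}), so
$\HO_\bullet(A)=\pi_\bullet\,C'(A)$. When $A$ is simplicial, $C'(A)$ and $C(A)$
are bisimplicial, and $\HO_\bullet(A)$ is the homology of the total complex of
$C'(A)$.

The next lemma is \cite[Theorem~6.4]{G21}. We include a proof, using the
contraction of the nerve that Ault \cite{Au1} gave for the symmetric category.

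\begin{lemma}\label{Lplus}
For any involutive algebra $A$, the inclusion $C'(A)\subset C(A)$ is a weak
equivalence.
\end{lemma}

\begin{proof}
There are no morphisms $n\to0$ with $n>0$. So a chain not contained in
$\Delta H$ starts at $0$, and its summand is $A^{\otimes0}=k$. The unit $k\to A$
therefore induces an isomorphism $C(k)/C'(k)\cong C(A)/C'(A)$, and we may assume
that $A=k$. Now $C'(k)$ and $C(k)$ are the linear spans of the nerves of
$\Delta H$ and $\Delta H_+$. Both nerves are contractible. Indeed, the morphisms
$$
n\,\xrightarrow{\ (x_1,\ldots,x_n,1)\ }\,n+1\,\xleftarrow{\ (1,\ldots,1,x_1)\ }\,1
$$
are natural transformations from the identity functor and from a constant
functor to the functor $n\mapsto n+1$, $\,f\mapsto(f,x_{n+1})$.
\end{proof}

By Lemma~\ref{Lplus} and (b), for every simplicial involutive algebra $A$ we
may identify
\begin{equation}\label{HOdiag}
\HO_\bullet(A)\,=\,\pi_\bullet\,\diag C(A)\,.
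\end{equation}

\subsection{The product and the trace map}\label{Strace}
Given $f:n\to m$ and $g:n'\to m'$, let $f\sqcup g:n+n'\to m+m'$ be the tuple
$f$ followed by the tuple $g$, with the indices in $g$ raised by $n$. This
operation is functorial and associative, has unit $\id_0$, and satisfies
$(f\sqcup g)(a\otimes b)=f(a)\otimes g(b)$. Hence
\begin{equation}\label{prod}
(a;f_1,\ldots,f_p)\cdot(b;g_1,\ldots,g_p)\,:=\,
(a\otimes b;\,f_1\sqcup g_1,\ldots,f_p\sqcup g_p)
\end{equation}
makes $C(A)$ a simplicial associative unital algebra, functorially in $A$. The
product induced on \eqref{HOdiag} is the one meant in Theorem~\ref{Tmain}.
(Graves \cite[Sections~3 and~4]{G22} obtains it from an action of the
Barratt--Eccles operad on $C(A)$, in which \eqref{prod} is the binary operation
attached to the identity permutation. We do not need the rest of that action.)

Next, define
\begin{equation}\label{eps}
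\e:\ C_p(A)\to A_{\ab}\,,\qquad
(a_1\otimes\cdots\otimes a_n;\,f_1,\ldots,f_p)\,\mapsto\,a_1\cdots a_n\,.
\end{equation}
A product in $A_{\ab}$ is unchanged when its factors are reordered or barred,
so $\e$ is a simplicial map to the constant simplicial algebra $A_{\ab}$. By
\eqref{prod}, it is a homomorphism of unital algebras.

Now let $A$ be simplicial, with a cofibrant resolution $\rho:R\to A$. We obtain
homomorphisms of simplicial algebras
\begin{equation}\label{zigzag}
\diag C(A)\ \xleftarrow{\ \ \rho\ \ }\ \diag C(R)\ \xrightarrow{\ \ \e\ \ }\ R_{\ab}\,.
\end{equation}
For each $p$, the map $C_p(R)\to C_p(A)$ is a direct sum of tensor powers of
$\rho$. By (c) and (b), the left arrow in \eqref{zigzag} is thus a weak
equivalence. The trace map is
\begin{equation}\label{trdef}
\Tr(A)_\bullet\,=\,\e_*\circ\rho_*^{-1}\,.
\end{equation}
This is the definition of \cite[Section~5.2]{BRW}, written on the standard
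complex. There, $\rho_*^{-1}$ is followed by the map from the derived to the
ordinary tensor product $k\otimes_{\Delta H}\B R$, and then by the map to
$R_{\ab}$ that sends the class of $r\in R$ to its residue. These two maps
compose to $\e$, because the morphism $(x_1\cdots x_n):n\to1$ identifies
$r_1\otimes\cdots\otimes r_n$ with $r_1\cdots r_n$ in the tensor product.

\subsection{Comparison of the two homology theories}

\begin{theorem}[\cite{BRW}]\label{Tmain}
If $A$ is a simplicial involutive algebra over a field $k$ of characteristic
$0$, then $\Tr(A)_\bullet:\HO_\bullet(A)\to\HR_\bullet(A,k)$ is an isomorphism
of graded commutative $k$-algebras.
\end{theorem}

We deduce the theorem from the following proposition, in which
$\partial=\sum_i(-1)^id_i$.

\begin{proposition}\label{Pfree}
If $F$ is the free involutive algebra on a set $X$, then the complex
\begin{equation}\label{aug}
\cdots\,\xrightarrow{\ \partial\ }\,C_1(F)\,\xrightarrow{\ \partial\ }\,C_0(F)
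\,\xrightarrow{\ \e\ }\,F_{\ab}\,\to\,0
\end{equation}
is exact.
\end{proposition}

\begin{proof}
The space $F^{\otimes m}$ has a basis consisting of the $m$-tuples of words.
Let $w$ be such a tuple, with $n$ letters in all. A \emph{numbering} $\nu$ of
$w$ is a bijection from the set of positions of these letters to
$\{1,\ldots,n\}$. There are $n!$ numberings, whether or not letters repeat.
Given $\nu$, let $y_i\in X$ be the letter numbered $i$, with its bar removed if
it has one, and put $y_\nu:=y_1\otimes\cdots\otimes y_n$. Let $g_\nu:n\to m$ be
the tuple obtained from $w$ by replacing the letter numbered $i$ with $x_i$ if
it is unbarred, and with $\bar x_i$ if it is barred. For example, if $u,v\in X$,
the two numberings of $w=u\bar v\otimes1$ give the pairs
$$
(y_\nu,g_\nu)\,=\,\big(u\otimes v,\ (x_1\bar x_2,1)\big)\quad\text{and}\quad
\big(v\otimes u,\ (x_2\bar x_1,1)\big)\,.
$$
(If $n=0$, then $y_\nu=1\in k$ and $g_\nu$ is the unique morphism $0\to m$.) By
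construction,
\begin{equation}\label{num1}
g_\nu(y_\nu)\,=\,w\,.
\end{equation}

A morphism $f:m\to m'$ uses each word of $w$ exactly once. It therefore moves
the letters of $w$ and changes some bars, but neither creates nor deletes a
letter. Letting every letter keep its number gives a bijection $\nu\mapsto\nu'$
from the numberings of $w$ to those of $f(w)$. Since $f\circ g_\nu$ results
from performing the same moves on the tuple $g_\nu$, we have
\begin{equation}\label{num2}
y_{\nu'}\,=\,y_\nu\,,\qquad g_{\nu'}\,=\,f\circ g_\nu\,.
\end{equation}

Put $C_{-1}(F):=F_{\ab}=k[X]$, and write $\partial=d_0:=\e$ on $C_0(F)$. For
$p\geq-1$, define $h:C_p(F)\to C_{p+1}(F)$ on basis elements by
\begin{align*}
h(y_1\cdots y_n)\,&:=\,\frac1{n!}\sum_{\tau\in S_n}
y_{\tau(1)}\otimes\cdots\otimes y_{\tau(n)} && (p=-1)\,,\\
h(w;f_1,\ldots,f_p)\,&:=\,\frac1{n!}\,\sum_{\nu}\,
(y_\nu;\,g_\nu,f_1,\ldots,f_p) && (p\geq0)\,,
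\end{align*}
where $\nu$ runs over the numberings of $w$. We claim that, on $C_p(F)$,
\begin{equation}\label{extra}
d_0h\,=\,\id\,,\qquad d_{i+1}h\,=\,h\,d_i\quad(0\leq i\leq p)\,.
\end{equation}
The first identity is clear for $p=-1$ and follows from \eqref{num1} for
$p\geq0$. The second holds for $i\geq1$ because these faces affect only
$f_1,\ldots,f_p$. For $i=0$ and $p\geq1$, it follows from \eqref{num2}:
$$
d_1h(w;f_1,\ldots,f_p)\,=\,\frac1{n!}\sum_\nu\,
(y_\nu;\,f_1\circ g_\nu,f_2,\ldots,f_p)\,=\,h(f_1(w);f_2,\ldots,f_p)\,.
$$
For $i=p=0$, it reads $\frac1{n!}\sum_\nu y_\nu=h(\e(w))$. Here both sides are
the average of the $n!$ orderings of the letters of $w$ with bars removed. This
proves \eqref{extra}. Taking alternating sums, we get
$\partial h+h\partial=\id$, so \eqref{aug} is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Let $R\to A$ be a cofibrant resolution. By (a), each $R_q$ is a retract of a
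free involutive algebra. The augmented complex \eqref{aug} is functorial in the
algebra, and a retract of an exact complex is exact. So, by
Proposition~\ref{Pfree}, the map $\e:C(R_q)\to(R_q)_{\ab}$ is a weak
equivalence for every $q$. By (b), the right arrow in \eqref{zigzag} is then a
weak equivalence, as is the left one. Both arrows are homomorphisms of
simplicial algebras, so \eqref{trdef} is an isomorphism of graded algebras.
These algebras are graded commutative because $R_{\ab}$ is commutative.
\end{proof}

\begin{remark}
One can view $h$ as the expression of a projectivity statement. The functor
$m\mapsto\bigoplus_{n\geq0}\bigoplus_{y\in X^n}k[\Hom_{\Delta H_+}(n,m)]$ is a
sum of representable functors, and it maps to $m\mapsto F^{\otimes m}$ by
$(y,g)\mapsto g(y)$. Formulas \eqref{num1} and \eqref{num2} say that
$w\mapsto\frac1{n!}\sum_\nu(y_\nu,g_\nu)$ is a natural section. Thus the bar
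construction of a free involutive algebra is a projective $\Delta H_+$-module.
\end{remark}

\begin{remark}
The assumption on $k$ was used only to divide by $n!$ and in (c). Over any
commutative ring, (c) holds for degreewise flat simplicial modules. The same
proof therefore gives Theorem~\ref{Tmain} for degreewise flat $A$ over any
commutative $\mathbb Q$-algebra $k$. If all bars are erased, it becomes a proof
of the corresponding theorem for symmetric homology, which is
\cite[Theorem~1.1]{BR23} over a field and is extended to flat algebras over
$\mathbb Q$-algebras in \cite[Section~6.5]{BR26}.
\end{remark}

\end{document}
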